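\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\atp}{\operatorname{atp}}
\newcommand{\Ckk}{\mathsf{C}^{(k_1,k_2)}}
\newcommand{\Equiv}{\textnormal{\textsc{Equiv}}}

\title{A Short Proof of the Space Bound for Counting Logics\\ with Restricted Requantification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The counting logic $\Ckk$ has $k_1$ variables that may be requantified and $k_2$ variables that may not. Ra\ss mann, Schindling, and Schweitzer proved that equivalence of $n$-vertex graphs in this logic can be decided in polynomial time and space $O(n^{k_1}\log n)$.

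We give a short, self-contained proof of this theorem. It consists of one recursive procedure, which we verify directly by induction on formulas. The proof needs no pebble game, no rescheduling of Weisfeiler-Leman refinements, and no ordering of types. It also saves a factor of $n$: for $k_1\geq 1$, the procedure runs in space $O(n^{k_1-1}\log n)$.
\end{abstract}

\section{Introduction}

A basic algorithmic question in descriptive complexity is whether a given logic can tell two given graphs apart. For the $k$-variable counting logic $\mathsf{C}^k$, the Weisfeiler-Leman algorithm answers it in polynomial time~\cite{CFI,IL}. The algorithm keeps a color for every $(k-1)$-tuple of vertices, so each further variable multiplies its memory by roughly the order of the graphs.

Ra\ss mann, Schindling, and Schweitzer~\cite{RSS} discovered that a variable is much cheaper if it is never quantified inside its own scope. They introduced the logic $\Ckk$, in which $k_1$ variables are unrestricted and $k_2$ variables obey this restriction. Their main result~\cite[Theorem~5.8]{RSS} is that, for fixed $k_1+k_2\geq1$, the $\Ckk$-equivalence of two graphs with partial variable assignments is decidable in polynomial time and space
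\begin{equation}\label{eq:old}
O\bigl(k_1(k_2+1)\,n^{k_1}\log n+k_2^2\log n\bigr).
\end{equation}

Their proof, the only one we know of, has three stages. First, the logic is shown to correspond to a bijective pebble game and to an oblivious Weisfeiler-Leman algorithm~\cite[Theorem~3.6]{RSS}. Second, the game is used to rearrange the refinement steps of this algorithm into alternating phases~\cite[Lemma~5.2]{RSS}. Third, the two kinds of phases are implemented by comparing multisets of colors lexicographically and passing between order oracles and function tables~\cite[Lemmas~5.4, 5.5, and~5.7]{RSS}.

\subparagraph*{Results and techniques}
We prove the theorem without these three stages, and with $k_1^2n^{k_1-1}$ in place of $k_1n^{k_1}$ in~\eqref{eq:old} (Theorem~\ref{thm:main}).

The recursion in our proof is on logical equivalence itself. A quantifier ranges over a \emph{line}, which consists of the assignments obtained by varying one variable. Equivalent assignments have \emph{balanced} lines, meaning that every equivalence class contains equally many points of both. Along a non-requantifiable variable, we test balance by recursive calls, each of which has one such variable fewer left to quantify. Along the requantifiable variables, we start by treating all lines as alike and separate unbalanced ones until none remain. A recursive call returns only whether two assignments are equivalent, so colors are private to a call and need no canonical names or order. Since we color lines rather than their points, the exponent drops by one.

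We take two ideas from~\cite{RSS}. One is that a non-requantifiable variable keeps its value once it has been assigned, so that memory is needed for only two assignments of these variables at a time. The other is that the remaining information can be recomputed on demand by a recursion of depth $k_2$. The other ingredients are classical. The logical analysis of partition refinement goes back to~\cite{CFI,IL}; see also~\cite{Otto}. Coloring lines instead of points is what distinguishes the classical Weisfeiler-Leman algorithm from the oblivious one~\cite{GroheGNN}. Comparing two families by counting equivalent members is familiar from logspace tree isomorphism~\cite{GGHL,Lindell}. Our contribution is to combine these ideas into a procedure that can be checked directly against the logic. The proof invokes no result from the literature.

\subparagraph*{Outline of the paper}
We recall the logic in Section~\ref{sec:prelim} and make two observations about lines in Section~\ref{sec:lines}. Section~\ref{sec:space} contains the procedure and its analysis, and Section~\ref{sec:outlook} poses two questions.

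\subparagraph*{Further related work}
\emph{(Restricted requantification)} The paper~\cite{RSS} also determines the relative expressive power of the logics $\Ckk$, bounds the iteration number of the associated algorithm, and identifies graphs of bounded tree-depth and $3$-connected planar graphs. We do not revisit these results. Schindling~\cite{Schindling} characterizes the logics by homomorphism counts and game comonads.

\emph{(Lower bounds)} Grohe~\cite{GroheP} showed that $\mathsf{C}^k$-equivalence is complete for polynomial time for every $k\geq2$. Unconditional lower bounds on the time needed to decide it were recently obtained by Curticapean, Liu, Neuen, and Seppelt~\cite{CLNS}.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{General notation.}
We fix $k_1,k_2\geq0$ with $k_1+k_2\geq1$ and the variable sets $X=\{x_1,\dots,x_{k_1}\}$ and $Y=\{y_1,\dots,y_{k_2}\}$. Throughout, $G$ and $H$ are vertex-colored graphs with at most $n$ vertices each, and vertex colors are encoded by $O(\log n)$ bits. As our bounds are asymptotic in $n$, we assume $n>k_1+k_2$. Algorithms are deterministic and have read-only input, and space is measured in bits.

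\paragraph*{Counting logic with restricted requantification.}
Formulas over $X\cup Y$ are built from the atomic formulas $z=z'$, $E(z,z')$, and $U_i(z)$ (``$z$ has color $i$'') using $\neg$, $\wedge$, and the counting quantifiers $\exists^{\geq m}z$. The other connectives and quantifiers are abbreviations. A formula belongs to $\Ckk$ if no $y\in Y$ occurs both free and bound in it, and no $y\in Y$ is quantified within the scope of another quantifier for $y$.

For $D\subseteq X\cup Y$, a \emph{$D$-formula} is a formula of $\Ckk$ that has all its free variables in $D$ and quantifies no variable of $D\cap Y$. We call the variables in $X\cup(Y\setminus D)$ \emph{available} for $D$. By definition, a Boolean combination is a $D$-formula exactly if its constituents are, and
\begin{equation}\label{eq:syntax}
\exists^{\geq m}z\,\psi\text{ is a $D$-formula}\iff z\text{ is available for $D$ and $\psi$ is a $(D\cup\{z\})$-formula.}
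\end{equation}

\paragraph*{Positions and equivalence.}
A \emph{position} is a pair $s=(K,\alpha)$ of a graph $K\in\{G,H\}$ and a partial assignment $\alpha\colon X\cup Y\rightharpoonup V(K)$. Its domain $\dom(s)$ is that of $\alpha$. We write $s[z/v]$ for the position in which $z$ is sent to $v$ and nothing else is changed, where $v=\bot$ makes $z$ unassigned. The \emph{atomic type} $\atp(s)$ is the set of atomic formulas over $\dom(s)$ that hold at $s$. Through the formulas $z=z$, it determines $\dom(s)$.

Two positions are \emph{equivalent}, written $s\equiv t$, if they have the same domain $D$ and satisfy the same $D$-formulas. They may lie in the same graph. This is the $\Ckk$-equivalence of~\cite{RSS}. There, the variables of $D\cap Y$ are required to occur free, which can be arranged in any $D$-formula by adding conjuncts $y=y$. For $D=\emptyset$, equivalence means agreement on all sentences of $\Ckk$.

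\section{Counting Along Lines}\label{sec:lines}

We first name the objects over which a quantifier ranges.

\begin{definition}
Let $s$ be a position in the graph $K$, and let $z$ be available for $\dom(s)$. The \emph{$z$-line through $s$} is the pair $\ell_z(s)\coloneqq(z,s[z/\bot])$. Its \emph{points} are the positions $s[z/v]$ with $v\in V(K)$.

Given an equivalence relation $\sim$ on a set containing their points, two lines are \emph{$\sim$-balanced} if every $\sim$-class contains equally many points of both.
\end{definition}

Being $\sim$-balanced is an equivalence relation on lines. Balanced lines remain balanced when $\sim$ is replaced by a coarser equivalence relation.

\begin{lemma}\label{lem:balance}
If $s\equiv t$ and $z$ is available for $D=\dom(s)$, then $\ell_z(s)$ and $\ell_z(t)$ are $\equiv$-balanced.
\end{lemma}
\begin{proof}
All points of the two lines have domain $D'=D\cup\{z\}$. Let $C$ be an $\equiv$-class of positions with this domain. For each of the finitely many positions $p\notin C$ with domain $D'$, choose a $D'$-formula that is true on $C$ and false at $p$. The conjunction $\psi$ of these formulas and $z=z$ defines $C$ among the positions with domain $D'$. By~\eqref{eq:syntax}, $s$ and $t$ agree on $\exists^{\geq m}z\,\psi$ for every $m$. So both lines have equally many points in $C$.
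\end{proof}

\begin{lemma}\label{lem:test}
Whether two lines are $\sim$-balanced can be decided with $O(n^2)$ queries to $\sim$ about their points, while storing a constant number of positions and counters.
\end{lemma}
\begin{proof}
For each point $p$ of either line in turn, count on both lines the points $q$ with $q\sim p$, and compare the two counts. This checks every class that meets one of the lines.
\end{proof}

\section{Space Complexity}\label{sec:space}

Suppose we want to decide whether $a\equiv b$ for positions $a$ and $b$ with the same domain. Let $J\coloneqq Y\setminus\dom(a)$. Let $S$ be the set of positions obtained from $a$ or $b$ by giving the variables in $X$ arbitrary values, including $\bot$. At every position of $S$, the available variables are those in $X\cup J$. The lines that we will color are
\[
L\coloneqq\{\ell_x(s): s\in S,\ x\in X\},\qquad\text{where}\quad |L|\leq 2k_1(n+1)^{k_1-1}.
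\]
All their points lie in $S$. We enumerate $L$ in any fixed order that is easy to compute from $a$ and $b$, say lexicographically.

A coloring $c$ of $L$ defines an equivalence relation on $S$. Namely, we set $s\sim_c t$ if
\begin{enumerate}
\item[(A)] $\atp(s)=\atp(t)$,
\item[(X)] $c(\ell_x(s))=c(\ell_x(t))$ for every $x\in X$, and
\item[(Y)] $\ell_y(s)$ and $\ell_y(t)$ are $\equiv$-balanced for every $y\in J$.
\end{enumerate}

\begin{definition}
The procedure $\Equiv(a,b)$ maintains a coloring $c\colon L\to L$.
\begin{enumerate}
\item Let $c$ map every line to the first line of $L$.
\item For each $\ell\in L$, let $c'(\ell)$ be the first line of $L$ that has the same $c$-color as $\ell$ and is $\sim_c$-balanced with $\ell$.
\item If $c'\neq c$, replace $c$ by $c'$ and return to Step~2. Otherwise, accept if and only if $a\sim_c b$.
\end{enumerate}
Balance is always tested as in Lemma~\ref{lem:test}. The relation $\sim_c$ is not stored. Each query to it is answered by checking (A), (X), and (Y) in this order, and the queries to $\equiv$ that arise in (Y) are answered by recursive calls of $\Equiv$.
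\end{definition}

A recursive call concerns two positions with the same domain, in which only $|J|-1$ variables of $Y$ are unassigned. In particular, there are no recursive calls if $J=\emptyset$.

\begin{lemma}\label{lem:correct}
The procedure $\Equiv(a,b)$ executes Step~2 at most $|L|+1$ times, and it accepts if and only if $a\equiv b$.
\end{lemma}
\begin{proof}
By induction on $|J|$, all recursive calls terminate with the correct answer. Step~2 ensures that
\begin{equation}\label{eq:step}
c'(\ell)=c'(\ell')\iff c(\ell)=c(\ell')\text{ and the lines $\ell,\ell'$ are $\sim_c$-balanced.}
\end{equation}
Both $c$ and $c'$ map each line to the first line of its color class. Thus $c'\neq c$ means that some class has been split, which happens at most $|L|$ times. Since $a,b\in S$, it remains to show that, for the final coloring $c$, the relations $\equiv$ and $\sim_c$ coincide on $S$.

\smallskip
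\emph{At all times, $s\equiv t$ implies $s\sim_c t$.}
For equivalent $s,t\in S$, Condition~(A) holds by definition and (Y) holds by Lemma~\ref{lem:balance}, regardless of $c$. Condition~(X) holds for the initial, constant coloring. Now assume the implication for $c$, and let $s\equiv t$ and $x\in X$. By assumption, $\ell_x(s)$ and $\ell_x(t)$ have the same $c$-color. They are $\equiv$-balanced by Lemma~\ref{lem:balance}, and hence $\sim_c$-balanced, because $\sim_c$ is coarser than $\equiv$ on $S$. By~\eqref{eq:step}, they have the same $c'$-color. So the implication holds for $c'$.

\smallskip
\emph{For the final coloring, $s\sim_c t$ implies $s\equiv t$.}
We show by induction on $\varphi$ that all $s,t\in S$ with $s\sim_c t$ agree on $\varphi$, provided that $\varphi$ is a $\dom(s)$-formula. Atomic formulas are covered by~(A), and Boolean combinations are immediate. Let $\varphi=\exists^{\geq m}z\,\psi$. By~\eqref{eq:syntax}, we have $z\in X\cup J$, and $\psi$ is a $D'$-formula for the common domain $D'$ of the points of $\ell_z(s)$ and $\ell_z(t)$.
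\begin{itemize}
\item If $z\in J$, the two lines are $\equiv$-balanced by~(Y). Their $\equiv$-equivalent points agree on $\psi$ by definition.
\item If $z\in X$, the two lines have the same color by~(X). As $c'=c$, they are $\sim_c$-balanced by~\eqref{eq:step}. Their $\sim_c$-equivalent points agree on $\psi$ by the induction hypothesis.
\end{itemize}
In both cases, equally many points of the two lines satisfy $\psi$. Hence $s$ and $t$ agree on $\varphi$.
\end{proof}

Counting the resources of the procedure now gives the theorem.

\begin{theorem}\label{thm:main}
Let $k_1+k_2\geq1$ be fixed. Given colored graphs $G$ and $H$ of order at most $n$ and partial assignments $\alpha\colon X\cup Y\rightharpoonup V(G)$ and $\beta\colon X\cup Y\rightharpoonup V(H)$ with the same domain, one can decide whether $(G,\alpha)$ and $(H,\beta)$ are $\Ckk$-equivalent in time $n^{O((k_1+1)(k_2+1))}$ and, simultaneously, space
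\[
O\bigl(k_1^2(k_2+1)\,n^{k_1-1}\log n+k_2^2\log n\bigr).
\]
In particular, the problem is decidable in polynomial time within the space bound~\eqref{eq:old}.
\end{theorem}
\begin{proof}
We run $\Equiv\bigl((G,\alpha),(H,\beta)\bigr)$, which is correct by Lemma~\ref{lem:correct}. Since $|J|$ decreases with each recursive call, at most $k_2+1$ calls are active at any moment.

\emph{Space.} A call stores $c$ and $c'$ as arrays of $|L|$ indices into $L$. As $n>k_1$, we have $(n+1)^{k_1-1}=O(n^{k_1-1})$, so each array has $O(k_1n^{k_1-1})$ entries of $O(k_1\log n)$ bits. Within one call, at most two balance tests are in progress at once: one for lines of $L$, and inside it one for Condition~(Y). Apart from its arrays, a call therefore stores only a constant number of positions, lines, and counters, each of $O((k_1+k_2)\log n)$ bits. The total space is
\[
(k_2+1)\cdot O\bigl(k_1^2n^{k_1-1}\log n+(k_1+k_2)\log n\bigr),
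\]
which is within the claimed bound. Because $k_1<n$, it is also within~\eqref{eq:old}.

\emph{Time.} A call executes Step~2 at most $|L|+1$ times, each time with at most $|L|^2$ balance tests for lines of $L$. Each of these tests evaluates $\sim_c$ at most $O(n^2)$ times, and each evaluation makes $O(k_2n^2)$ recursive calls. Thus a call performs $n^{O(k_1+1)}$ steps of its own and makes at most that many recursive calls. Over $k_2+1$ levels, this amounts to time $n^{O((k_1+1)(k_2+1))}$.
\end{proof}

\section{Outlook}\label{sec:outlook}

Theorem~\ref{thm:main} gives logarithmic space whenever $k_1\leq1$. (For $k_1=1$, this can also be derived from the bound on the length of the pebble game in the proof of~\cite[Lemma~4.6]{RSS}.) Unless $\mathrm{L}=\mathrm{P}$, logarithmic space does not suffice for $k_1=2$, even with $k_2=0$~\cite{GroheP}.

For $k_1\geq2$, the space bound has the same dependence on $n$ as the table of the classical Weisfeiler-Leman algorithm for $\mathsf{C}^{k_1}$. The non-requantifiable variables enter it mainly through the $k_2+1$ pairs of arrays on the recursion stack. Can the levels of the recursion share these arrays in polynomial time? Moreover, recomputation puts the product $k_1k_2$ into the exponent of the running time. Is time $n^{O(k_1+k_2)}$ achievable within the same space?

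\end{document}
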